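# A short proof of the Marchenko parametrization of reflectionless operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the Marchenko parametrization of reflectionless Schrödinger and Jacobi operators, in the full form stated by Hur, McBride and Remling. The Schrödinger potential belonging to a measure σ is $V=-2\|v\|^2$, where an operator $T$ and a vector $v$ in $L^2(\sigma)$ solve
$$T'=vv^*,\qquad v'=-Tv .$$
Marchenko's inequality for σ bounds the conserved operator $T^2+vv^*$. One power series estimate then gives both existence and analyticity of $V$. The Schrödinger proof uses no inverse scattering, Gelfand–Levitan theory, Borg–Marchenko theorem or asymptotic formula for $m$ functions.

## 1. The theorem

A *Herglotz function* is a holomorphic map $g:\mathbb C^+\to\mathbb C^+$. We always extend it to $\mathbb C^-$ by $g(\bar z)=\overline{g(z)}$. All measures are positive Borel measures.

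We consider two kinds of operators:

- $H=-d^2/dx^2+V$ on $L^2(\mathbb R)$, with real $V\in L^1_{\rm loc}$, in the limit point case at $\pm\infty$. Potentials that agree a.e. are identified.
- $(Ju)_n=a_nu_{n+1}+a_{n-1}u_{n-1}+b_nu_n$ on $\ell^2(\mathbb Z)$, with bounded coefficients $a_n>0$, $b_n\in\mathbb R$.

For nonreal $z$, let $f_\pm$ be nonzero solutions of the eigenvalue equation that are square integrable (or summable) near $\pm\infty$. Define Herglotz functions $m_\pm$, an interval $S$ and a map φ as follows.

| | $m_\pm(z)$ | $S$ | $\varphi(\lambda)$ |
|---|---|---|---|
| $H$ | $\pm f_\pm'(0)/f_\pm(0)$ | $(0,\infty)$ | $-\lambda^2$ |
| $J$ | $\mp f_\pm(1)/(a_0f_\pm(0))$ | $(-2,2)$ | $-\lambda-1/\lambda$ |

In both cases φ maps $\mathbb C^+$ conformally onto $\Omega=\mathbb C^+\cup S\cup\mathbb C^-$. The operator is *reflectionless* if
$$m_+(E+i0)=-\overline{m_-(E+i0)}\qquad\text{for a.e. }E\in S. \tag{1}$$
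Put $M=m_+$ on $\mathbb C^+$ and $M=-m_-$ on $\mathbb C^-$. Lemma 1 below shows that, under (1), $M$ extends to a holomorphic map $\Omega\to\mathbb C^+$. The Herglotz function $F=M\circ\varphi$ is the *$F$ function* of the operator.

**Theorem A** ([HMR, Theorem 4.1], after Marchenko [M]). *Let $R\ge0$, and let $\mathcal M_R$ be the set of reflectionless $H$ with spectrum in $[-R^2,\infty)$. Call a finite measure σ on $(-R,R)$ admissible if*
$$\int\frac{d\sigma(t)}{R^2-t^2}\le1, \tag{2}$$
*and write*
$$F_\sigma(\lambda)=\lambda+\int\frac{d\sigma(t)}{t-\lambda}.$$

1. *A reflectionless $H$ lies in $\mathcal M_R$ if and only if $F=F_\sigma$ for an admissible σ.*
2. *The map $H\mapsto\sigma$ is a bijection from $\mathcal M_R$ onto the admissible measures.*
3. *If $H\in\mathcal M_R$, then $V$ extends holomorphically to the strip $|\operatorname{Im}\zeta|<1/R$, where $1/0=\infty$.*

**Theorem B** ([HMR, Theorem 3.1]). *Let $R=r+1/r$ with $0<r\le1$. A reflectionless $J$ satisfies $\|J\|\le R$ if and only if*
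$$F(\lambda)=-\sigma_{-1}+(1-\sigma_{-2})\lambda+\int\frac{d\sigma(t)}{t-\lambda},\qquad \sigma_n=\int t^n\,d\sigma(t), \tag{3}$$
*for a finite measure σ on $\{r<|t|<1/r\}$ such that*
$$Q(E):=1-\sigma_{-2}+\int\frac{d\sigma(t)}{t^2+Et+1}>0\qquad\text{for all real }|E|>R. \tag{4}$$
*The map $J\mapsto\sigma$ is a bijection between these matrices and these measures.*

## 2. Earlier proofs, and what is new

Marchenko [M], building on Lundina [L], obtained the Schrödinger parametrization from inverse scattering and a limit of multisoliton potentials. Hur, McBride and Remling [HMR] introduced the formulation above, added the Jacobi case, and gave the simplest complete proof that I know of. Their characterization is used in [HMM]. Their method is extended to Dirac operators in [RZ], again with the help of inverse spectral theory. Other descriptions of these potentials use Sato's Grassmannian [K] or Gaussian processes [IT, Ta].

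The theorems are therefore known. The contribution here is the proof, which makes the following replacements.

| Step | In [HMR] | Here |
|---|---|---|
| Existence of $V$ | Gelfand–Levitan theorem, with hypotheses checked by distributional Fourier transforms | A quadratic ODE |
| Analyticity | Infinite moment recursion, bounds on all derivatives, a binomial identity | The power series that solves this ODE |
| Uniqueness of $V$ | Inverse spectral theory | Gronwall's inequality |
| Normalization of $F$ for $H$ | High energy asymptotics of $m_\pm$ | Two Laurent coefficients |
| Continuation across $S$ | Krein function and exponential Herglotz representation | Cauchy's formula |
| Norm bound for $J$ | Separate arguments for essential spectrum and eigenvalues | One Schur complement |

The main gain is in Theorem A. For Theorem B, which was already the easier case, we keep the outline of [HMR] and shorten its steps. Beyond general facts of analysis, we use only the Herglotz representation and textbook direct spectral theory, stated where needed.

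Several ingredients have precedents.

- The $F$ function, and the role of $m_++m_-$ in (2) and (4), are from [HMR].
- Expanding the Riccati equation at infinity is from [M].
- Proving uniqueness by treating the Riccati equation as an evolution equation is in the spirit of Simon [S].
- As I recall, a matrix Riccati equation built from $T(0)^2+v(0)v(0)^*$ occurs for finitely supported σ in Ikeda and Taniguchi [IT].
- As I recall, Mykytyuk and Sushchyk found the optimal strip of analyticity [MS1] and used a related operator Riccati equation to generate reflectionless potentials [MS2]. Section 6 recovers that strip, with no claim of priority.

No result of these papers is used below.

## 3. Herglotz functions

Call a Herglotz function *regular* on an open subset of $\mathbb R$ if it extends holomorphically across that set. It is then real there. We use the Herglotz representation in the following form.

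**(H)** If $g$ is regular outside a compact set $I\subset\mathbb R$, then
$$g(\lambda)=A+B\lambda+\int\frac{d\sigma(t)}{t-\lambda}$$
with unique $A\in\mathbb R$, $B\ge0$ and a unique finite measure σ on $I$.

**Lemma 1.** *Condition (1) holds if and only if $M$ extends to a holomorphic map $\Omega\to\mathbb C^+$.*

*Proof.* If $M$ extends, (1) follows by continuity.

Conversely, assume (1). The function $w=(M-i)/(M+i)$ satisfies $|w|<1$ on $\mathbb C^+\cup\mathbb C^-$, and its vertical limits from above and below agree a.e. on $S$. Take a rectangle $\Delta=(a,b)\times(-1,1)$ with $[a,b]\subset S$, and a nonreal $z\in\Delta$. Add Cauchy's formulas for the two rectangles $\Delta\cap\{\pm\operatorname{Im}\zeta>\varepsilon\}$ and let $\varepsilon\to0$. The two inner edges cancel by dominated convergence, so
$$w(z)=\frac1{2\pi i}\int_{\partial\Delta}\frac{w(\zeta)}{\zeta-z}\,d\zeta .$$
The right side is holomorphic throughout Δ. Thus $w$ extends to Ω, and $|w|<1$ there by the maximum principle. ∎

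Written in the variable λ, the lemma says that an operator is reflectionless if and only if some Herglotz function $F$, which is then its $F$ function, satisfies the following for nonreal λ:
$$\text{for }H:\qquad F(\lambda)=\pm m_\pm(-\lambda^2)\quad\text{when }\pm\operatorname{Re}\lambda<0; \tag{5}$$
$$\text{for }J:\qquad F(\lambda)=m_+(\varphi(\lambda)),\quad F(1/\lambda)=-m_-(\varphi(\lambda))\quad\text{when }|\lambda|<1. \tag{6}$$

## 4. Proof of Theorem A

### Step 1. Every admissible measure comes from an analytic potential

Let σ be admissible. In $L^2(\sigma)$, let $T_0$ be multiplication by $t$ and let $v_0$ be the constant function 1. Write $v^*f=\int\bar vf\,d\sigma$, so that $vv^*$ is the operator $f\mapsto(v^*f)v$. By Cauchy–Schwarz and (2),
$$|v_0^*f|^2\le\int(R^2-t^2)|f|^2\,d\sigma=R^2\|f\|^2-\|T_0f\|^2 .$$
In other words,
$$T_0^2+v_0v_0^*\le R^2. \tag{7}$$
In particular $\|T_0\|\le R$ and $\|v_0\|\le R$.

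**The ODE.** We solve
$$T'=vv^*,\qquad v'=-Tv,\qquad T(0)=T_0,\quad v(0)=v_0 \tag{8}$$
by power series $T=\sum T_nx^n$, $v=\sum v_nx^n$ in the real variable $x$. The recursion is
$$(n+1)T_{n+1}=\sum_{j+k=n}v_jv_k^*,\qquad (n+1)v_{n+1}=-\sum_{j+k=n}T_jv_k .$$
Every $T_n$ is self-adjoint. Each sum has $n+1$ terms, so induction gives
$$\|T_n\|\le R^{n+1},\qquad\|v_n\|\le R^{n+1}.$$
Hence the series converge for $|x|<1/R$. Along the solution,
$$(T^2+vv^*)'=vv^*T+Tvv^*-Tvv^*-vv^*T=0 .$$
So (7) persists, and we may restart the construction at any point reached, always with radius $1/R$. The local solutions agree on overlaps because the right side of (8) is locally Lipschitz. We obtain a solution on all of $\mathbb R$, with $T(x)$ self-adjoint and $\|T(x)\|,\|v(x)\|\le R$.

**The potential.** Define
$$V(x)=-2\,v(x)^*v(x).$$
This function is bounded, so $H=-d^2/dx^2+V$ is in the limit point case. About each real point, $V$ is given by a power series of radius at least $1/R$. These series agree on overlapping discs by the identity theorem. The discs cover the strip $|\operatorname{Im}\zeta|<1/R$, so $V$ extends holomorphically to that strip.

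**Its $F$ function.** For $\lambda\notin[-R,R]$ put $G(x)=v(x)^*(T(x)-\lambda)^{-1}v(x)$. By (8),
$$G'=-2v^*T(T-\lambda)^{-1}v-v^*(T-\lambda)^{-1}vv^*(T-\lambda)^{-1}v=V-2\lambda G-G^2 .$$
This is the Riccati equation $(\lambda+G)'+(\lambda+G)^2=V+\lambda^2$. Therefore
$$u(x)=\exp\int_0^x(\lambda+G(s))\,ds$$
solves $-u''+Vu=-\lambda^2u$, with $u(0)=1$ and $u'(0)=\lambda+G(0)=F_\sigma(\lambda)$.

If $|\lambda|>2R$, then $|G|\le R^2/(|\lambda|-R)\le R$. Hence $u$ decays exponentially at $\pm\infty$ when $\pm\operatorname{Re}\lambda<-2R$. For such nonreal λ, the definition of $m_\pm$ gives
$$F_\sigma(\lambda)=\pm m_\pm(-\lambda^2).$$
By the identity theorem in each quadrant, (5) holds. Thus $H$ is reflectionless, with $F$ function $F_\sigma$.

### Step 2. Inequality (2) is the spectral bound

We recall a standard fact of Weyl theory (see [Te, Chapter 9] for background).

**(W)** The spectrum of $H$ lies in $[-R^2,\infty)$ if and only if $m_\pm$ are regular on $(-\infty,-R^2)$ and $m_++m_-$ has no zero there.

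For completeness, here is the reason. Normalize $f_\pm(0)=1$. If $H\ge-R^2$, the two half line Dirichlet operators are also $\ge-R^2$, by Dirichlet bracketing. So below $-R^2$ the functions $m_\pm$ are regular and $f_\pm$ remain square integrable near $\pm\infty$. A zero of $m_++m_-$ there would make $f_+=f_-$ an eigenfunction of $H$. Conversely, under the stated conditions the Green kernel
$$-\frac{f_-(\min(x,y))\,f_+(\max(x,y))}{m_++m_-}$$
extends continuously to $z\in(-\infty,-R^2)$ with real values. Stone's formula then excludes spectrum in that interval.

Now suppose that $H$ is reflectionless and $F=F_\sigma$, where σ is any finite measure on $[-R,R]$. By (5), $m_\pm$ are regular on $(-\infty,-R^2)$, and for $\lambda>R$,
$$-(m_++m_-)(-\lambda^2)=F(\lambda)-F(-\lambda)=2\lambda\left(1-\int\frac{d\sigma(t)}{\lambda^2-t^2}\right).$$
Unless $\sigma=0$, the last integral is continuous and strictly decreasing in λ, with limit 0 at infinity. By monotone convergence as $\lambda\downarrow R$, it avoids the value 1 exactly when (2) holds. Also, (2) excludes atoms at $\pm R$. So (W) gives:
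$$\text{if }F=F_\sigma\text{ with }\sigma\text{ on }[-R,R],\text{ then }\quad H\in\mathcal M_R\iff\sigma\text{ is admissible}. \tag{9}$$

### Step 3. Every operator in $\mathcal M_R$ has $F=F_\sigma$

Let $H\in\mathcal M_R$. Translating $V$ preserves the spectrum. It also preserves (1), because $m_+$ and $-m_-$ change by the same Möbius transformation, given by the transfer matrix, which is entire in $z$ and real for real $z$.

Let $F(x,\lambda)$ be the $F$ function of $V(x+\cdot)$. By (W) and (5) it is regular outside $[-R,R]$. By (H),
$$F(x,\lambda)=A(x)+B(x)\lambda+\int\frac{d\sigma_x(t)}{t-\lambda},\qquad\lambda\in D:=\mathbb C\setminus[-R,R],$$
with $B(x)\ge0$ and $\sigma_x$ a finite measure on $[-R,R]$.

For $\lambda\in D$, let $u$ solve $u''=(V+\lambda^2)u$ with $u(0)=1$ and $u'(0)=F(0,\lambda)$. Both $u$ and $u'$ are jointly continuous in $(x,\lambda)$. For λ off the coordinate axes, $u$ is the appropriate $f_\pm$, so (5) gives
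$$u'(x,\lambda)=F(x,\lambda)\,u(x,\lambda).$$
By continuity in λ this holds on all of $D$. Since $u$ and $u'$ cannot vanish together, $u$ has no zeros. Thus $F=u'/u$ is jointly continuous on $\mathbb R\times D$ and satisfies
$$F(x,\lambda)-F(0,\lambda)=\int_0^x\bigl(V(s)+\lambda^2-F(s,\lambda)^2\bigr)\,ds. \tag{10}$$

Take Laurent coefficients of (10) by integrating over the circle $\Gamma=\{|\lambda|=R+1\}$. The coefficients of
$$F(x,\lambda)=B(x)\lambda+A(x)-\sigma_x(\mathbb R)\lambda^{-1}+\cdots$$
are continuous in $x$, being such integrals. In turn:

- The coefficient of $\lambda^2$ gives $0=\int_0^x(1-B^2)\,ds$, so $B\equiv1$.
- The coefficient of $\lambda$ gives $0=-2\int_0^xA\,ds$, so $A\equiv0$.
- The constant term gives $0=\int_0^x\bigl(V(s)+2\sigma_s(\mathbb R)\bigr)\,ds$.

Hence $F(x,\cdot)=F_{\sigma_x}$ for every $x$. Taking $x=0$ and using (9) proves part 1. We have also shown that
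$$V(x)=-2\sigma_x(\mathbb R)=\frac1{\pi i}\oint_\Gamma F(x,\lambda)\,d\lambda\qquad\text{for a.e. }x. \tag{11}$$

### Step 4. Uniqueness

Suppose that $H,\tilde H\in\mathcal M_R$ have the same $F$ function. Consider the continuous function
$$d(x)=\max_{\lambda\in\Gamma}|F(x,\lambda)-\tilde F(x,\lambda)|.$$
An admissible measure has mass at most $R^2$, so $|F|,|\tilde F|\le C:=R+1+R^2$ on $\mathbb R\times\Gamma$. By (11), $|V-\tilde V|\le2Cd$ a.e. Subtracting the two equations (10) gives
$$d(x)\le4C\left|\int_0^xd(s)\,ds\right| .$$
Gronwall's inequality yields $d\equiv0$, and hence $V=\tilde V$.

The map $H\mapsto\sigma$ is therefore injective. It is surjective by Step 1 and (9), which proves part 2. In particular, every $H\in\mathcal M_R$ is one of the operators constructed in Step 1. This proves part 3. ∎

**Remark.** The applications in [HMR, Section 5] use the facts that $V\le0$, and that $V(x_0)=0$ at one point forces $V\equiv0$. Both are immediate from $V=-2\|v\|^2$ and $v'=-Tv$.

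## 5. Proof of Theorem B

Let $J_\pm$ be the restrictions of $J$ to $\{\pm n\ge1\}$, and let $\rho_\pm$ be their spectral measures for the cyclic vectors $\delta_{\pm1}$. The standard resolvent formulas are
$$m_+(z)=\int\frac{d\rho_+(t)}{t-z},\qquad a_0^2m_-(z)=z-b_0+a_{-1}^2\int\frac{d\rho_-(t)}{t-z}. \tag{12}$$

Every probability measure ρ with compact infinite support belongs to exactly one bounded half line Jacobi matrix. Indeed, multiplication by $t$ is such a matrix in the basis of orthonormal polynomials of ρ. Conversely, $\delta_{n+1}=p_n(J_+)\delta_1$ with $p_n$ of degree $n$ and positive leading coefficient, so the $p_n$ must be the orthonormal polynomials of $\rho_+$. Thus any two such measures $\rho_\pm$, together with $a_0,a_{-1}>0$ and $b_0\in\mathbb R$, determine exactly one $J$.

**The norm bound.** We have $\|J\|\le R$ if and only if $1-J/E$ is positive and invertible for all real $|E|>R$. A self-adjoint block operator is positive and invertible exactly when one diagonal block and its Schur complement both are. Take the block $1-(J_-\oplus J_+)/E$. By (12), its Schur complement is the number $a_0^2(m_+(E)+m_-(E))/E$. Moreover, $\|J_\pm\|\le R$ means exactly that $m_\pm$ are regular outside $[-R,R]$. Hence
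$$\|J\|\le R\iff m_\pm\text{ are regular and }\frac{m_+(E)+m_-(E)}E>0\text{ on }\{|E|>R\}. \tag{13}$$

**The characterization.** Let $J$ be reflectionless, and put $I=\{t\in\mathbb R:r\le|t|\le1/r\}$. Near infinity, $m_+$ is holomorphic and equals $-1/z+O(z^{-2})$. So by (6), $F$ is regular at 0, with $F(0)=0$ and $F'(0)=1$.

Again by (6), $m_\pm$ are regular outside $[-R,R]$ if and only if $F$ is regular outside $I$. By (H) and the normalization at 0, this is equivalent to (3) with a finite measure σ on $I$.

In that case, write a real $E$ with $|E|>R$ as $E=-\lambda-1/\lambda$, where $0<|\lambda|<r$. Since $(t-\lambda)(t-1/\lambda)=t^2+Et+1$,
$$\frac{m_+(E)+m_-(E)}E=\frac{F(\lambda)-F(1/\lambda)}E=\frac{1-\lambda^2}{1+\lambda^2}\,Q(E).$$
So the inequality in (13) is exactly (4).

Finally, (4) excludes atoms at the endpoints of $I$. For $E<-R$, the denominator $t^2+Et+1$ is negative on $[r,1/r]$ and exceeds 1 for $t<0$. An atom at $r$ or $1/r$ would therefore force $Q(E)\to-\infty$ as $E\uparrow-R$. The negative endpoints are symmetric.

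**The bijection.** Let σ be as in the theorem, and put $B=1-\sigma_{-2}$. Since $t^2+1\le R|t|$ on $I$, for $E>R$ we have
$$0<Q(E)+Q(-E)=2B+\int\frac{2(t^2+1)\,d\sigma(t)}{(t^2+1)^2-E^2t^2}\le2B .$$
So $B>0$, and (3) defines a Herglotz function $F$.

Define Herglotz functions $m_\pm$ by (6). They are regular outside $[-R,R]$, and at infinity
$$m_+(z)=-1/z+O(z^{-2}),\qquad m_-(z)=Bz+O(1).$$
Their representing measures have infinite support, because their boundary values on $(-2,2)$ are nonreal. By (H), they therefore have the form (12) for unique probability measures $\rho_\pm$ and unique $a_0=B^{-1/2}$, $a_{-1}>0$, $b_0\in\mathbb R$. Exactly one $J$ has these data. It is reflectionless by (6), and $\|J\|\le R$ by the characterization just proved. ∎

## 6. Supplement: a closed formula and the optimal strip

The proofs of Theorems A and B are complete. We add that (8) can be solved explicitly, which improves part 3 of Theorem A.

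**Proposition.** *Let $R>0$, let σ be admissible, and put $K=(T_0^2+v_0v_0^*)^{1/2}$. Then*
$$V(x)=-2\left\|\Bigl(\cosh xK+T_0\frac{\sinh xK}{K}\Bigr)^{-1}v_0\right\|^2 .$$
*Moreover, $V$ extends holomorphically to $|\operatorname{Im}\zeta|<\pi/(2R)$, and no wider strip works for all of $\mathcal M_R$.*

Functions of $K$ are understood with their removable singularities at 0 filled in.

*Proof.* Solve the linear equation $Y'=YT$, $Y(0)=1$. Its solution is invertible for real $x$. By (8) and the conservation law,
$$(Yv)'=0,\qquad Y''=Y(T^2+vv^*)=YK^2 .$$
Thus $v=Y^{-1}v_0$, and $Y$ extends to an entire function satisfying
$$Y(x+\zeta)=Y(x)\Bigl(\cosh\zeta K+T(x)\frac{\sinh\zeta K}K\Bigr).$$
Taking $x=0$ gives the formula for $V$. Taking $\zeta=iy$ gives
$$Y(x+iy)=Y(x)\,\bigl(yK\cot yK+iyT(x)\bigr)\,\frac{\sin yK}{yK}.$$

By (7), $0\le K\le R$. So for $|y|<\pi/(2R)$, both $yK\cot yK$ and $(\sin yK)/(yK)$ are bounded below by positive constants. The middle factor is then invertible, since its real part is $yK\cot yK$. Hence $v(\zeta)=Y(\zeta)^{-1}v_0$ is holomorphic in the strip, and $-2v(\bar\zeta)^*v(\zeta)$ extends $V$.

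The admissible measure $\sigma=R^2\delta_0$ gives $V(x)=-2R^2/\cosh^2(Rx)$, which has poles at $\pm i\pi/(2R)$. ∎
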